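\documentclass[11pt]{article}
\usepackage[hmargin=2.3cm,vmargin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eucl}{\mathrm{Eucl}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\area}{Area}
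\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\dA}{dA}

\title{A Mass Identity and Stability of the Positive Mass Theorem\\ for K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page proof of Klemmensen's lower bound for the ADM mass of an asymptotically Euclidean K\"ahler manifold. It uses only Bochner's formula, the contracted Bianchi identity and the divergence theorem. It also shows that the inequality becomes an equality when its Hessian terms are doubled. We then give short proofs of his two stability theorems. The area bound in the first loses its auxiliary factor, and the second holds for arbitrary base points without uniform asymptotics.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

A complete connected Riemannian manifold $(M^n,g)$, $n\geq3$, is \emph{asymptotically Euclidean} (AE) if, outside a compact set, it consists of finitely many ends of the following kind. Each has a chart $(y_1,\dots,y_n)$ onto the complement of a closed ball in $\R^n$, in which
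\begin{equation}\label{AE}
g_{kl}-\delta_{kl}=\OO_2(r^{-\tau}),\qquad r=|y|,\qquad \tau>\frac n2-1.
\end{equation}
Here $f=\OO_k(r^a)$ means that $|\partial^jf|=\OO(r^{a-j})$ for $0\leq j\leq k$. The \emph{ADM mass} of an end is
\begin{equation}\label{ADM}
\m(g)=c_n\lim_{\rho\to\infty}\int_{S_\rho}(g_{kl,k}-g_{kk,l})\frac{y_l}{\rho}\dA_{\eucl},
\qquad c_n=\frac{\Gamma(n/2)}{4(n-1)\pi^{n/2}},
\end{equation}
where $S_\rho=\{r=\rho\}$ and repeated indices are summed. When the scalar curvature $R_g$ is integrable, the limit exists and does not depend on the chart \cite{Bartnik,Chrusciel}.

The Positive Mass Theorem of Schoen--Yau \cite{SY} and Witten \cite{Witten} says that $R_g\geq0$ forces $\m(g)\geq0$, with equality only for Euclidean space. Hein and LeBrun \cite{HL} proved it for K\"ahler manifolds by expressing the mass through the total scalar curvature and the first Chern class. Ghosh \cite{Ghosh} has extended their formula to almost K\"ahler manifolds.

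To study manifolds of small mass, one wants the mass to control a system of coordinates. In dimension three, Bray, Kazaras, Khuri and Stern \cite{BKKS} bounded the Hessians of harmonic coordinates by the mass. This led to the stability theorems of Kazaras--Khuri--Lee \cite{KKL}, under a lower Ricci bound, and of Dong--Song \cite{DS}, after excision of a set with small boundary. Klemmensen \cite{K} found a K\"ahler analogue of the inequality in every dimension and deduced both kinds of stability from it. Merkel \cite{Merkel} showed that excision is needed in general, even for K\"ahler metrics. Outside the K\"ahler setting, Wang and Zhang \cite{WZ} have since obtained stability after excision in all dimensions, and Bryden and Xie \cite{BX} have treated spin manifolds with a lower Ricci bound and uniform asymptotics.

\subsection{Structure of the Paper}

Our main purpose is to give a simple proof of Klemmensen's inequality \cite[Theorem A]{K}, which is \eqref{Ineq} below. Throughout, $m\geq2$.

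\begin{mtheorem}[Theorem \ref{ThmMass}]\label{A}
Let $(X^{2m},g,J)$ be an AE K\"ahler manifold with integrable scalar curvature, and let $z=x_1+ix_2$ be a holomorphic coordinate on $X$ (Definition \ref{DefCoord}). Then
\begin{equation}\label{Identity}
\m(g)=\frac{(m-1)!}{4(2m-1)\pi^m}\int_X\Big(|\nabla^2x_1|^2+|\nabla^2x_2|^2+R_g|\nabla x_1|^2\Big)\dvol_g.
\end{equation}
In particular,
\begin{equation}\label{Ineq}
\m(g)\geq\frac{(m-1)!}{4(2m-1)\pi^m}\int_X\Big(\frac12|\nabla^2x_1|^2+\frac12|\nabla^2x_2|^2+R_g|\nabla x_1|^2\Big)\dvol_g.
\end{equation}
\end{mtheorem}

The only earlier proof of \eqref{Ineq} that we know is the one in \cite{K}. It slices $X$ by the level sets of $z$. On each slice it applies the Gauss equation, the Hein--LeBrun formula and a second variation inequality with boundary terms. It then assembles the mass from integrals over the faces of a large cylinder.

We use none of these steps. We observe that the integrand of \eqref{Identity} is the divergence of
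\[
\nabla|\nabla x_1|^2-2x_1\,G(\nabla x_1),\qquad G=\Ric-\tfrac12R_g\,g,
\]
because $G$ commutes with $J$ while $\nabla^2x_1$ anticommutes with it. The flux of this vector field through a large sphere is found by filling in the sphere with an almost Euclidean ball. We take this device from Herzlich \cite{Herzlich}, who used it to prove the known formula for the mass as a flux of $G(r\partial_r)$; see also \cite{MT}. Applying Bochner's formula to asymptotically linear harmonic functions is also an established idea \cite{Bartnik,BKKS,K}.

The whole proof is in Section \ref{SecMass}. From Section \ref{SecAE} it needs only the definition of holomorphic coordinates. The rest of that section constructs such coordinates directly, so that no result of \cite{K} is used anywhere.

In Section \ref{SecStab} we deduce the two stability theorems. Here $\area$ denotes Hausdorff measure of codimension one, and $\hat d$ is the length metric defined by paths that avoid the excised set.

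\begin{mtheorem}[Theorem \ref{ThmStab}]\label{B}
Let $(X_i^{2m},g_i,J_i)$ be AE K\"ahler manifolds with nonnegative integrable scalar curvature and $\m(g_i)\to0$. There are precompact open sets $Z_i\subset X_i$ with
\[
\area(\partial Z_i)\leq C(m)\,\m(g_i)^{\frac{2m-1}{2m-2}}
\]
such that $(X_i\setminus Z_i,\hat d_{g_i},p_i)\to(\R^{2m},d_{\eucl},0)$ in the pointed Gromov--Hausdorff sense, for all $p_i\in X_i\setminus Z_i$.
\end{mtheorem}

The bound in \cite[Theorem B]{K} has the same exponent, but has $1/\xi(\m(g_i))$ in place of $C(m)$, where $\xi>0$ is any continuous function tending to $0$ at $0$. Theorem \ref{B} gives that bound for large $i$, with sets $Z_i$ independent of $\xi$.

\begin{mtheorem}[Theorem \ref{ThmRic}]\label{C}
If in addition $\Ric_{g_i}\geq-2\kappa g_i$ for a fixed $\kappa>0$, then $(X_i,d_{g_i},p_i)\to(\R^{2m},d_{\eucl},0)$ in the pointed Gromov--Hausdorff sense, for all $p_i\in X_i$.
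\end{mtheorem}

This contains \cite[Theorem C]{K}, where \eqref{AE} is assumed uniformly in $i$ and the base points are fixed in the chart at infinity. Finally, Section \ref{SecEx} checks the constants in \eqref{Identity} on the Burns metric.

\section{Asymptotically Euclidean K\"ahler Manifolds}\label{SecAE}

Let $(X^{2m},g,J)$ be an AE K\"ahler manifold with K\"ahler form $\omega$, and put $n=2m$. Such a manifold has only one end \cite{HL}. We write $X_\rho$ for the compact region bounded by $S_\rho$.

\begin{definition}\label{DefCoord}
Holomorphic functions $z_j=x_{2j-1}+ix_{2j}$ on $X$, $1\leq j\leq m$, are \emph{holomorphic coordinates} if there are a chart $y$ and an exponent $\tau$ as in \eqref{AE} such that $x_k=y_k+\OO_2(r^{1-\tau})$ for all $k$. We put $\Psi=(z_1,\dots,z_m)\colon X\to\C^m=\R^n$.
\end{definition}

The coordinates in \cite[Theorem A]{K} themselves form an AE chart at infinity, so they satisfy this definition with $y=x$.

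\subsection{Existence of Holomorphic Coordinates}

Versions of the next statement appear in \cite{HL,K}. Our proof uses a classical integration by parts that shows harmonic functions to be pluriharmonic; compare \cite{Li}.

\begin{prop}\label{PropCoord}
Every AE K\"ahler manifold has holomorphic coordinates.
\end{prop}

\begin{proof}
We may assume $m-1<\tau<m$. From $\nabla J=0$ we get $\partial J=\OO(r^{-\tau-1})$. Integrating along rays and large spheres gives $J=J_0+\OO(r^{-\tau})$ for a constant orthogonal complex structure $J_0$. After an orthogonal change of the chart, the functions $y_{2j-1}+iy_{2j}$ are $J_0$-linear. Let $w\in C^\infty(X,\C)$ agree with one of them near infinity. Then $\Delta w=\OO_1(r^{-\tau-1})$.

On an AE manifold, $\Delta\colon C^{2,1/2}_\mu\to C^{0,1/2}_{\mu-2}$ is an isomorphism of weighted H\"older spaces for $2-n<\mu<0$ \cite[Theorem 9.2]{LP}. Taking $\mu=1-\tau$, we obtain a harmonic function $z=w+\OO_2(r^{1-\tau})$. It remains to show that the $(1,0)$-form $\alpha=\partial\bar z$ vanishes.

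We have $|\alpha|=\OO(r^{-\tau})$ and $|d\alpha|\leq C|\nabla^2z|=\OO(r^{-\tau-1})$. The $(1,1)$-form $d\alpha=\bar\partial\partial\bar z$ is trace-free because $z$ is harmonic. Hence $d\alpha\wedge d\bar\alpha\wedge\omega^{m-2}=-c|d\alpha|^2\omega^m$ with $c=c(m)>0$, and
\[
c\int_{X_\rho}|d\alpha|^2\omega^m=-\int_{S_\rho}\alpha\wedge d\bar\alpha\wedge\omega^{m-2}=\OO(\rho^{n-2-2\tau})\longrightarrow0.
\]
So $\alpha$ is closed, and therefore holomorphic. The end is simply connected, so there $\alpha=df$ with $f$ holomorphic. Since $\tau>1$, we can choose $f$ to tend to $0$ at infinity.

Suppose that $f\not\equiv0$. As $\nabla^2r^2=2g+\OO(r^{-\tau})$, the function $r^2$ is strictly plurisubharmonic on some region $\{r>r_0\}$. By the open mapping theorem and Sard's theorem, $f$ takes a regular value $b\neq0$ in this region. The complex manifold $\{f=b\}$ has dimension $m-1\geq1$, and since $f\to0$, the function $r^2$ attains a maximum on it at a point with $r>r_0$. This contradicts strict plurisubharmonicity. Thus $\alpha=0$ on the end, and on all of $X$ by the identity theorem.
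\end{proof}

\subsection{The Coordinate Map}

The following fact is needed only for rigidity and stability.

\begin{lemma}\label{LemDegree}
The map $\Psi$ is proper and surjective. It is injective on the set where $d\Psi$ is invertible.
\end{lemma}

\begin{proof}
Since $|\Psi-y|=o(r)$, the map is proper, and its restriction to a large sphere $S_\rho$ is homotopic in $\R^n\setminus\{0\}$ to the inclusion. So $\Psi$ has degree $\pm1$ and is surjective. A holomorphic map preserves orientation at its regular points, so every regular value has exactly one preimage. If two regular points had the same image, an open set of values would have two preimages, contrary to Sard's theorem.
\end{proof}

\section{Mass Identity via the Einstein Tensor and the Positive Mass Theorem}\label{SecMass}

\subsection{Scalar Curvature and a Divergence Formula}

For a smooth function $u$ on any Riemannian manifold, define the vector field
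\[
W(g,u)=\nabla|\nabla u|^2-2(\Delta u)\nabla u-2u\,G(\nabla u),\qquad G=\Ric-\tfrac12R_g\,g.
\]
We identify symmetric $2$-tensors with self-adjoint endomorphisms.

\begin{lemma}\label{LemDiv}
We have
\begin{equation}\label{Div}
\Div W(g,u)=R_g|\nabla u|^2+2|\nabla^2u|^2-2(\Delta u)^2-2u\langle G,\nabla^2u\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Bochner's formula and the contracted Bianchi identity $\Div G=0$ give, respectively,
\begin{align*}
\Div\big(\nabla|\nabla u|^2-2(\Delta u)\nabla u\big)&=2\Ric(\nabla u,\nabla u)+2|\nabla^2u|^2-2(\Delta u)^2,\\
\Div\big(2u\,G(\nabla u)\big)&=2\Ric(\nabla u,\nabla u)-R_g|\nabla u|^2+2u\langle G,\nabla^2u\rangle.
\end{align*}
Subtract the second line from the first.
\end{proof}

\subsection{Obtaining the Mass as a Flux}

The next lemma is also purely Riemannian.

\begin{lemma}\label{LemFlux}
On an AE end with integrable scalar curvature, let $u=y_1+\OO_2(r^{1-\tau})$ be smooth, and let $\nu$ be the outer $g$-unit normal of $S_\rho$. Then
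\[
\m(g)=c_n\lim_{\rho\to\infty}\int_{S_\rho}g\big(W(g,u),\nu\big)\dA_g.
\]
\end{lemma}

\begin{proof}
Fix a smooth $\chi\colon\R\to[0,1]$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[\frac34,\infty)$. For large $\rho$, define a smooth metric and a smooth function on the whole ball $B_\rho=\{r\leq\rho\}\subset\R^n$ by
\[
\hat g_{kl}=\delta_{kl}+\chi(r/\rho)(g_{kl}-\delta_{kl}),\qquad \hat u=y_1+\chi(r/\rho)(u-y_1).
\]
Uniformly on $B_\rho$, we have $\partial^j(\hat g-\delta)=\OO(\rho^{-\tau-j})$ and $\partial^j(\hat u-y_1)=\OO(\rho^{1-\tau-j})$ for $j=0,1,2$. Therefore, with respect to $\hat g$,
\[
\hat u=\OO(\rho),\qquad|\nabla\hat u|^2=1+\OO(\rho^{-\tau}),\qquad|\nabla^2\hat u|=\OO(\rho^{-\tau-1}),\qquad|\Ric_{\hat g}|=\OO(\rho^{-\tau-2}).
\]
Insert these bounds into \eqref{Div}, and use the usual linearization of the scalar curvature:
\[
\Div_{\hat g}W(\hat g,\hat u)=R_{\hat g}+\OO(\rho^{-2\tau-2})=\partial_l(\hat g_{kl,k}-\hat g_{kk,l})+\OO(\rho^{-2\tau-2}).
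\]
Integrate over $B_\rho$ against $\dvol_{\hat g}=(1+\OO(\rho^{-\tau}))\,dy$. Apply the divergence theorem for $\hat g$ on the left and the Euclidean one on the right. Since $(\hat g,\hat u)=(g,u)$ near $S_\rho$, the result is
\[
\int_{S_\rho}g\big(W(g,u),\nu\big)\dA_g=\int_{S_\rho}(g_{kl,k}-g_{kk,l})\frac{y_l}{\rho}\dA_{\eucl}+\OO(\rho^{n-2-2\tau}).
\]
The error tends to zero because $2\tau>n-2$.
\end{proof}

We can now prove Theorem \ref{A}. Note that $c_{2m}=\frac{(m-1)!}{4(2m-1)\pi^m}$.

\begin{theorem}\label{ThmMass}
Let $(X^{2m},g,J)$ be an AE K\"ahler manifold with integrable scalar curvature and holomorphic coordinates $z_1,\dots,z_m$. Then
\[
\m(g)=c_{2m}\int_X\Big(|\nabla^2x_1|^2+|\nabla^2x_2|^2+R_g|\nabla x_1|^2\Big)\dvol_g,
\]
and likewise with any $z_j$ in place of $z_1=x_1+ix_2$.
\end{theorem}

\begin{proof}
After relabeling, it is enough to treat $z_1$. Let $H=\nabla^2x_1$. The Cauchy--Riemann equations read $\nabla x_2=J\nabla x_1$, and $J$ is parallel, so $\nabla^2x_2=JH$. In particular $|\nabla^2x_2|=|H|$. Both $H$ and $JH$ are self-adjoint, so $JH=-HJ$. It follows that $H$ is orthogonal to every endomorphism commuting with $J$. On a K\"ahler manifold these include the identity and $G$. Hence the last two terms of \eqref{Div} vanish for $u=x_1$, and
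\[
\Div W(g,x_1)=|\nabla^2x_1|^2+|\nabla^2x_2|^2+R_g|\nabla x_1|^2.
\]
This function is integrable, because $|H|^2=\OO(r^{-2\tau-2})$ and $|\nabla x_1|$ is bounded. Integrate over $X_\rho$, let $\rho\to\infty$, and apply Lemma \ref{LemFlux}.
\end{proof}

\begin{corollary}[Hein--LeBrun \cite{HL}]\label{CorPMT}
If also $R_g\geq0$, then $\m(g)\geq0$, with equality exactly when $\Psi$ is a biholomorphic isometry onto $\C^m$.
\end{corollary}

\begin{proof}
The inequality is immediate, and Euclidean space has zero mass. If $\m(g)=0$, the fields $\nabla x_k$ are parallel. They are orthonormal at infinity, hence everywhere. So $\Psi$ is a local isometry, and it is bijective by Lemma \ref{LemDegree}.
\end{proof}

\section{Stability of the Positive Mass Theorem}\label{SecStab}

We follow the strategy of Dong and Song \cite{DS}: transfer the problem to $\R^n$ by the coordinate map, and cut along a level set chosen by the coarea formula. The defect function $F$ below and the use of generic straight segments also come from their work. Their construction of short paths was extended to higher dimensions by iterated slicing in \cite{K} and by induction in \cite{Dong}. We replace it by a single averaging argument. We write $|E|$ for Lebesgue measure and $B$ for the unit ball of $\R^n$, where $n=2m\geq4$.

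\begin{lemma}\label{LemCut}
Let $0\leq\phi\in C_c^\infty(\R^n)$ satisfy $\int|\nabla\phi|\leq\Lambda$. There are a constant $C=C(n,\Lambda)$ and a closed set $Y\subset\{\phi<1\}$ with bounded complement such that
\[
|\R^n\setminus Y|\leq C,\qquad\area(\partial Y)\leq C,
\]
and any $a,b\in Y$ are joined in $Y$ by a path of length at most $|a-b|+C$.
\end{lemma}

\begin{proof}
Replace $\phi$ by $6\phi(\lambda\,\cdot)$ with $\lambda=\lambda(n,\Lambda)$ large. It then suffices to find such a set $Y\subset\{\phi<6\}$ when $\int|\nabla\phi|\leq\eta$, for a small $\eta=\eta(n)<1$. Below, $C$ depends only on $n$. Put
\[
e(a,v)=\int_0^1|\nabla\phi(a+tv)|\,dt,\qquad h(a)=\frac1{|B|}\int_Be(a,v)\,dv,\qquad K=\{\phi\leq1,\ h\leq1\}.
\]
The set $K$ is closed and has bounded complement. Fubini's theorem gives $\int h\leq\eta$, and the Sobolev inequality gives $\int\phi^{n/(n-1)}\leq C\eta$. Hence $|\R^n\setminus K|\leq C\eta$.

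Let $\psi$ be the distance to $K$ in the complete metric $g_{\eucl}+d\phi^2$. It is Lipschitz with $|\nabla\psi|\leq1+|\nabla\phi|$ almost everywhere, so $\int_{\R^n\setminus K}|\nabla\psi|\leq C\eta$. By the coarea formula, there is $t\in(4,5)$ such that $Y=\{\psi\leq t\}\supset K$ satisfies $\area(\partial Y)\leq C\eta$. On $Y$ we have $\phi\leq1+\psi<6$. A path realizing the distance $\psi$ from a point of $Y$ to $K$ stays in $Y$ and has Euclidean length less than $5$. So it is enough to join distinct points $a,b\in K$.

Since $h(a),h(b)\leq1$, the vectors $v\in B$ with $e(a,v)\leq3$ and $e(b,v)\leq3$ form a set of measure at least $|B|/3$. For these $v$ we have $\psi\leq4$ on the segments $[a,a+v]$ and $[b,b+v]$, so both lie in $Y$. The orthogonal projection of $\partial Y$ along $b-a$ has area at most $C\eta$. Hence $[a+v,b+v]$ meets $\partial Y$ only for a set of $v\in B$ of measure at most $2C\eta$, which is less than $|B|/3$ for small $\eta$. For some $v$, the polygon with vertices $a,a+v,b+v,b$ therefore lies in $Y$. Its length is at most $|a-b|+2$.
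\end{proof}

\begin{remark}
One can also arrange that $\partial Y$, and hence $\partial Z_i$ in Theorem \ref{B}, is smooth. Mollify $\psi$ and cut at a regular value. This gives a smoothly bounded closed set $Y_0$ with $\{\psi\leq4\}\subset Y_0\subset\{\psi<5\}$ and $\area(\partial Y_0)\leq C\eta$. By compactness, there are finitely many interior points of $Y_0$ such that every point of $Y_0\setminus K$ is joined to one of them by a path in $Y_0$ of length at most $1$. Join these points to $K$ by arcs in $\{\psi<5\}$ of length less than $5$, in general position. As $n\geq3$, attaching thin tubes around the arcs and rounding the corners adds arbitrarily little area. The last paragraph of the proof applies to the resulting set.
\end{remark}

Now let $X$ be AE K\"ahler with nonnegative integrable scalar curvature, and fix holomorphic coordinates. By Theorem \ref{ThmMass},
\begin{equation}\label{Hess}
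\int_X|\nabla^2\Psi|^2\dvol_g\leq C(n)\,\m(g),\qquad\text{where }|\nabla^2\Psi|^2=\sum_k|\nabla^2x_k|^2.
\end{equation}
The function
\[
F=\sum_{k,l}\big(g(\nabla x_k,\nabla x_l)-\delta_{kl}\big)^2
\]
tends to $0$ at infinity. By Lemma \ref{LemDegree}, $\Psi$ maps $\{F<1\}$ diffeomorphically onto an open subset of $\R^n$. Where $F\leq\eps^2$ with $0<\eps\leq\frac12$, the eigenvalues of $d\Psi\,d\Psi^*$ lie in $[1-\eps,1+\eps]$, and so
\begin{equation}\label{Bilip}
(1-\eps)|d\Psi(v)|\leq|v|_g\leq(1+\eps)|d\Psi(v)|.
\end{equation}
In the next statement and its proof, $C$ depends only on $n$, and $C_\eps$ only on $n$ and $\eps$.

\begin{prop}\label{PropQuant}
Let $0<\eps\leq\frac12$ and $s=\m(g)^{1/(n-2)}$. There is a precompact open set $Z\subset X$ such that, with $N=\{F\leq\eps^2\}\setminus Z$,
\begin{enumerate}[\upshape(i)]
\item $\area(\partial Z)\leq Cs^{n-1}$;
\item $|\R^n\setminus\Psi(N)|\leq C_\eps s^n$;
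\item $\big|\hat d_g(p,q)-|\Psi(p)-\Psi(q)|\big|\leq\eps|\Psi(p)-\Psi(q)|+C_\eps s$ for all $p,q\in X\setminus Z$.
\end{enumerate}
\end{prop}

\begin{proof}
If $s=0$, take $Z=\emptyset$ and use Corollary \ref{CorPMT}. Otherwise replace $(g,\Psi)$ by $(s^{-2}g,s^{-1}\Psi)$. This leaves $F$ unchanged and reduces us to $s=1$.

\medskip\noindent\textbf{Part 1: transfer to $\R^n$.}
Fix a smooth $\beta\colon\R\to[0,1]$ with $\beta=0$ on $(-\infty,\frac14]$ and $\beta=1$ on $[1,\infty)$. Define $f_\eps\colon\R^n\to[0,1]$ by
\[
f_\eps\circ\Psi=\beta(F/\eps^2)\quad\text{on }\{F<1\},\qquad f_\eps=1\quad\text{outside }\Psi(\{F<1\}).
\]
This function equals $1$ outside $\Psi(\{F\leq\eps^2\})$, which is closed because $\Psi$ is proper. So $f_\eps$ is smooth. Since $\Psi$ is surjective, $f_\eps$ is supported in the compact set $\Psi(\{F\geq\eps^2/4\})$.

On $\{F<1\}$ we have $|\nabla F|\leq C|\nabla^2\Psi|$, so \eqref{Hess} and \eqref{Bilip} give $\int|\nabla f_\eps|^2\leq C_\eps$. Also $\{f_\eps\neq0\}\subset\{f_{\eps/2}=1\}$, and the Sobolev inequality for $f_{\eps/2}$ bounds the measure of this set by $C_\eps$. Consequently
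\begin{equation}\label{Energy}
\int_{\R^n}\big(f_\eps^2+|\nabla f_\eps|^2\big)\leq C_\eps,\qquad\int_{\R^n}|\nabla f_{1/2}|\leq C.
\end{equation}

\medskip\noindent\textbf{Part 2: the choice of $Z$.}
Put $f=f_\eps$. To keep the constant in (i) independent of $\eps$, we set aside the few places where $f$ concentrates, as in concentration-compactness arguments. For each cube $Q$ of the unit lattice, let $e_Q=\int_Q(f^2+|\nabla f|^2)$. Since $0\leq f\leq1$ and $\frac{2n}{n-2}\leq4$, the Sobolev inequality on $Q$ gives $\int_Qf^4\leq Ce_Q^{n/(n-2)}$. By Cauchy--Schwarz,
\[
\int_Qf^2\big(f+|\nabla f|\big)\leq Ce_Q^{1+\frac1{n-2}}.
\]
By \eqref{Energy}, there is $\sigma=\sigma(n,\eps)>0$ such that these integrals, summed over the cubes with $e_Q\leq\sigma$, total at most $1$. At most $C_\eps$ cubes remain. Let $T$ be the $1$-neighborhood of their union. Choose a smooth $\zeta\colon\R^n\to[0,1]$ that vanishes on these cubes, equals $1$ outside $T$, and has $|\nabla\zeta|\leq3$. Then
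\[
\phi=f_{1/2}+\zeta f^3\qquad\text{satisfies}\qquad\int|\nabla\phi|\leq C.
\]
Let $Y\subset\{\phi<1\}$ be given by Lemma \ref{LemCut}. By construction,
\[
Y\subset\Psi(\{F\leq\tfrac14\}),\qquad Y\setminus T\subset\Psi(\{F\leq\eps^2\}).
\]
The set $Z=\{F>\frac14\}\cup\Psi^{-1}(\R^n\setminus Y)$ is open and precompact. The diffeomorphism $\Psi|_{\{F<1\}}$ carries $X\setminus Z$ onto $Y$ and $\partial Z$ onto $\partial Y$. So (i) follows from \eqref{Bilip} with $\eps=\frac12$, and (ii) follows from $\Psi(N)\supset Y\setminus T$.

\medskip\noindent\textbf{Part 3: distances.}
Let $\ell=|\Psi(p)-\Psi(q)|$. The orthogonal projection of $T$ to any line has measure at most $C_\eps$. Hence every path in $Y$ from $\Psi(p)$ to $\Psi(q)$ has Euclidean length at least $\ell-C_\eps$ outside $T$. By \eqref{Bilip}, $\hat d_g(p,q)\geq(1-\eps)\ell-C_\eps$. The path from Lemma \ref{LemCut} has total length at most $\ell+C$, so its length inside $T$ is at most $C_\eps$. Applying \eqref{Bilip} with $\eps$ outside $T$ and with $\frac12$ inside $T$, we get $\hat d_g(p,q)\leq(1+\eps)\ell+C_\eps$.
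\end{proof}

The following is Theorem \ref{B}.

\begin{theorem}\label{ThmStab}
Let $(X_i,g_i,J_i)$ be AE K\"ahler manifolds of real dimension $n$ with nonnegative integrable scalar curvature and $\m(g_i)\to0$. There are precompact open sets $Z_i$ with $\area(\partial Z_i)\leq C(n)\m(g_i)^{\frac{n-1}{n-2}}$ such that $(X_i\setminus Z_i,\hat d_{g_i},p_i)$ converges to $(\R^n,d_{\eucl},0)$ in the pointed Gromov--Hausdorff sense, for all $p_i\in X_i\setminus Z_i$.
\end{theorem}

\begin{proof}
Let $s_i=\m(g_i)^{1/(n-2)}$, and choose $\eps_i\to0$ so slowly that $C_{\eps_i}s_i\to0$. Take $Z_i$ and $N_i$ from Proposition \ref{PropQuant}. The area bound is (i). By (ii), $\Psi_i(N_i)$ is $o(1)$-dense in $\R^n$. Together with (iii), this shows that the maps $\Psi_i-\Psi_i(p_i)$ are pointed Gromov--Hausdorff approximations whose errors tend to zero on balls of any fixed radius.
\end{proof}

For Theorem \ref{C} we use two standard facts about complete $n$-manifolds with $\Ric\geq-2\kappa g$. Comparison geometry plays a similar role in \cite{KKL}. Let $V(t)$ be the volume of a ball of radius $t$ in the hyperbolic space with $\Ric=-2\kappa g$. The Bishop--Gromov theorem says that $\vol B(p,t)/V(t)$ is nonincreasing in $t$ and at most $1$. The segment inequality of Cheeger and Colding \cite[Theorem 2.11]{CC} says that, for measurable $A_1,A_2\subset B(p,D)$ and continuous $f\geq0$,
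\begin{equation}\label{Segment}
\int_{A_1\times A_2}\Big(\int_{\gamma_{ab}}f\Big)\,da\,db\leq C(n,\kappa,D)\,(\vol A_1+\vol A_2)\int f\dvol_g.
\end{equation}
Here $\gamma_{ab}$ is the minimizing geodesic from $a$ to $b$, which is unique for almost every pair.

\begin{theorem}\label{ThmRic}
In Theorem \ref{ThmStab}, suppose also that $\Ric_{g_i}\geq-2\kappa g_i$. Then $(X_i,d_{g_i},p_i)$ converges to $(\R^n,d_{\eucl},0)$ in the pointed Gromov--Hausdorff sense, for all $p_i\in X_i$.
\end{theorem}

\begin{proof}
Keep the closed sets $N_i$ of the previous proof and drop the index $i$. All terms $o(1)$ refer to $i\to\infty$ and are uniform in the points involved. Since $d\leq\hat d$, Proposition \ref{PropQuant}(iii) gives
\begin{equation}\label{Upper}
d(p,q)\leq(1+o(1))|\Psi(p)-\Psi(q)|+o(1),\qquad p,q\in N.
\end{equation}
For $p\in N$ and fixed $t>0$, let $A(p,t)=\{q\in N:|\Psi(q)-\Psi(p)|<t\}$. By \eqref{Upper}, \eqref{Bilip} and Proposition \ref{PropQuant}(ii),
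\begin{equation}\label{Balls}
A(p,t)\subset B(p,t+o(1)),\qquad\vol A(p,t)=|B|t^n+o(1).
\end{equation}

We first show that $N$ is $o(1)$-dense in $X$. Fix $t>0$, and suppose that for infinitely many $i$ there is a point $q$ with $d(q,N)=t$. Let $p\in N$ be nearest to $q$. The sets $A(p,2t)$ and $B(q,t)$ are disjoint and lie in $B(p,2t+o(1))$. For large $i$ we also have $A(p,2t)\subset B(q,4t)$, so $\vol B(q,t)\geq\frac{V(t)}{V(4t)}\vol A(p,2t)$. Letting $i\to\infty$ gives
\[
\Big(1+\frac{V(t)}{V(4t)}\Big)|B|(2t)^n\leq V(2t).
\]
This fails for all small $t$, because $V(t)\sim|B|t^n$ as $t\to0$. Since $X$ is connected, the density follows.

Next fix $D,t>0$, and let $p,q\in N$ satisfy $d(p,q)\leq D$. By \eqref{Hess}, \eqref{Segment} and \eqref{Balls}, some $p'\in A(p,t)$ and $q'\in A(q,t)$ are joined by a minimizing unit-speed geodesic $\gamma$ with $\int_\gamma|\nabla^2\Psi|^2=o(1)$. The curve $\Psi\circ\gamma$ has initial speed $1+o(1)$ by \eqref{Bilip}, and $|(\Psi\circ\gamma)''|\leq|\nabla^2\Psi|$. As $\gamma$ has bounded length, the speed is $1+o(1)$ throughout. Hence
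\[
|\Psi(p)-\Psi(q)|\leq d(p',q')+2t+o(1)\leq d(p,q)+4t+o(1).
\]
Since $t$ is arbitrary, this and \eqref{Upper} give $|\Psi(p)-\Psi(q)|=d(p,q)+o(1)$ for all $p,q\in N$ with $d(p,q)\leq D$. Finally, $N$ is $o(1)$-dense in $X$ and $\Psi(N)$ is $o(1)$-dense in $\R^n$. In view of \eqref{Upper}, composing a nearest-point map $X\to N$ with $\Psi$ and a translation gives the required approximations.
\end{proof}

\section{An Example on the Blow-up of $\C^2$}\label{SecEx}

Let $a>0$ and $t=|z_1|^2+|z_2|^2$. The Burns metric $\omega=\frac i2\partial\bar\partial(t+a\log t)$ is a scalar-flat AE K\"ahler metric on the blow-up of $\C^2$ at the origin. Its exceptional curve has area $\pi a$, so its mass is $a/3$ by the formula of \cite{HL}.

At a point $(z_1,0)$ the Hermitian matrix of the metric is $\operatorname{diag}(1,1+a/t)$, and the only nonzero holomorphic Christoffel symbols are $\Gamma^2_{12}=\Gamma^2_{21}=-a\bar z_1/(t(t+a))$. By $\mathrm U(2)$-symmetry, $|\nabla^2\Psi|^2=8a^2(t+a)^{-3}$ everywhere. The volume measure pushes forward under $t$ to $\pi^2(t+a)\,dt$. Averaging \eqref{Identity} over $z_1$ and $z_2$ therefore gives
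\[
\m(g)=\frac12\cdot\frac1{12\pi^2}\int_0^\infty\frac{8\pi^2a^2}{(t+a)^2}\,dt=\frac a3,
\]
as expected. Here, as for every scalar-flat metric, the right-hand side of \eqref{Ineq} is exactly half of the mass.

\begin{thebibliography}{99}

\bibitem{Bartnik} R. Bartnik, \emph{The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math. 39 (1986), 661--693.

\bibitem{BKKS} H. Bray, D. Kazaras, M. Khuri and D. Stern, \emph{Harmonic functions and the mass of 3-dimensional asymptotically flat Riemannian manifolds}, J. Geom. Anal. 32 (2022), article 184.

\bibitem{BX} E. Bryden and Z. Xie, \emph{Torus and positive mass stability for metrics with Ricci curvature lower bound}, arXiv:2608.09067.

\bibitem{CC} J. Cheeger and T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996), 189--237.

\bibitem{Chrusciel} P. T. Chru\'sciel, \emph{Boundary conditions at spatial infinity from a Hamiltonian point of view}, in Topological Properties and Global Structure of Space-Time (Erice, 1985), Plenum, 1986.

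\bibitem{Dong} C. Dong, \emph{Stability for the 3D Riemannian Penrose inequality}, arXiv:2402.10299.

\bibitem{DS} C. Dong and A. Song, \emph{Stability of Euclidean 3-space for the positive mass theorem}, Invent. Math. 239 (2025); arXiv:2302.07414.

\bibitem{Ghosh} P. Ghosh, \emph{Mass and rigidity in almost K\"ahler geometry}, arXiv:2603.08627.

\bibitem{HL} H.-J. Hein and C. LeBrun, \emph{Mass in K\"ahler geometry}, Comm. Math. Phys. 347 (2016), 183--221.

\bibitem{Herzlich} M. Herzlich, \emph{Computing asymptotic invariants with the Ricci tensor on asymptotically flat and asymptotically hyperbolic manifolds}, Ann. Henri Poincar\'e 17 (2016); arXiv:1503.00508.

\bibitem{KKL} D. Kazaras, M. Khuri and D. Lee, \emph{Stability of the positive mass theorem under Ricci curvature lower bounds}, arXiv:2111.05202.

\bibitem{K} J. J. Klemmensen, \emph{Mass inequality and stability of the positive mass theorem for K\"ahler manifolds}, arXiv:2311.05588.

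\bibitem{LP} J. M. Lee and T. H. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. 17 (1987), 37--91.

\bibitem{Li} P. Li, \emph{On the structure of complete K\"ahler manifolds with nonnegative curvature near infinity}, Invent. Math. 99 (1990), 579--600.

\bibitem{Merkel} R. M. Merkel, \emph{Gromov--Hausdorff instability of the positive mass theorem for K\"ahler manifolds}, arXiv:2609.32383.

\bibitem{MT} P. Miao and L.-F. Tam, \emph{Evaluation of the ADM mass and center of mass via the Ricci tensor}, Proc. Amer. Math. Soc. 144 (2016); arXiv:1408.3893.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. 65 (1979), 45--76.

\bibitem{WZ} G. Wang and Y. Zhang, \emph{Stability of the Riemannian positive mass theorem in all dimensions}, arXiv:2609.01540.

\bibitem{Witten} E. Witten, \emph{A new proof of the positive energy theorem}, Comm. Math. Phys. 80 (1981), 381--402.

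\end{thebibliography}

\end{document}
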